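\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\EOP}{\Box}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\title{Cycle Factors in the Blow-up of a Cycle\\ with Unequal Degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $G$ be a spanning subgraph of the blow-up of a $k$-cycle, with $N$
vertices in each class, and let $\delta_i\geq N/2$ be the minimum
degree between classes $i$ and $i+1$.  If $\sum_i(2\delta_i-N)\geq
(1+\epsilon)N$ and $N$ is large, then $G$ has $N$ vertex-disjoint
cycles that each meet every class once.  This proves a conjecture of
Ergemlidze and Molla.  If each $\delta_i$ is at least
$(1+\epsilon)N/2$, then $G$ contains every $2$-factor that has at most
$\sum_i(2\delta_i-N)-\epsilon N$ cycles, all of length divisible by
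$k$.
\end{abstract}

\section{Introduction}
\label{sINTRO}

Many theorems of extremal graph theory give a minimum degree that
forces a graph to split into cycles of prescribed lengths.  For a
single cycle through all $n$ vertices, Dirac~\cite{Di} showed that
degree $n/2$ is enough.  For $n/3$ triangles, Corr\'adi and
Hajnal~\cite{CH} showed that degree $2n/3$ is enough.
El-Zahar~\cite{EZ} conjectured that degree $\sum_j\lceil n_j/2\rceil$
suffices for any cycle lengths $n_1,\ldots,n_t$ with sum $n$, and
Abbasi~\cite{Ab} proved this for large $n$.

We consider the partite form of these questions.  For $k\geq 3$, the
graph $C_k(N)$ has classes $V_1,\ldots,V_k$ of size $N$, indexed
modulo $k$, and all edges between consecutive classes.  If $G$ is a
spanning subgraph of $C_k(N)$, then $\delta_i$ denotes the minimum
degree of its bipartite subgraph between $V_i$ and $V_{i+1}$.  A cycle
is {\bf transversal} if it has one vertex in each class.

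For $k=3$, Johansson~\cite{Jo} found $N$ disjoint triangles when every
$\delta_i$ is at least $2N/3+\sqrt{N}$.  Magyar and Martin~\cite{MM}
lowered this to $2N/3$ for large $N$, with one exceptional graph.  For
general $k$, H\"aggkvist (see~\cite{Jo}) conjectured that degree
$(1+1/k)N/2+1$ forces $N$ disjoint transversal cycles, and
Fischer~\cite{Fi} made a similar conjecture.  This is known to be true
asymptotically.
\begin{theorem}[Ergemlidze--Molla~\cite{EM}]
Let $k\geq 3$ and $\epsilon>0$, and let $N$ be large enough.  If $G$ is
a spanning subgraph of $C_k(N)$ with $\delta_i\geq(1+1/k+\epsilon)N/2$
for every $i$, then $G$ has $N$ disjoint transversal cycles.
\label{tEM}
\end{theorem}

Ergemlidze and Molla conjectured that only the average of the
$\delta_i$ needs to satisfy this bound, as long as no $\delta_i$ is
below $N/2$.  They proved the case $k=3$.  Theorem~\ref{tMAIN} is their
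conjecture for every $k$.  To state it, define the {\bf surplus} of the
$i$th pair and the {\bf total surplus} by
\[ s_i=2\delta_i-N \qquad\mbox{and}\qquad S=s_1+\cdots+s_k . \]
The average of the $\delta_i$ is at least $(1+1/k+\epsilon)N/2$ exactly
when $S\geq(1+k\epsilon)N$.
\begin{theorem}
Let $k\geq 3$ and $\epsilon>0$, and let $N\geq N_0(k,\epsilon)$.  If $G$
is a spanning subgraph of $C_k(N)$ with $s_i\geq 0$ for every $i$ and
$S\geq(1+\epsilon)N$, then $G$ has $N$ disjoint transversal cycles.
\label{tMAIN}
\end{theorem}

The same method gives a theorem of El-Zahar type, in which each cycle
costs one unit of surplus, whatever its length.  A cycle has {\bf
winding $q$} if it has length $qk$ and visits the classes in cyclic
order.
\begin{theorem}
Let $k\geq 3$ and $\epsilon>0$, and let $N\geq N_0(k,\epsilon)$.  Let $G$
be a spanning subgraph of $C_k(N)$ with $s_i\geq\epsilon N$ for every
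$i$.  If $q_1,\ldots,q_t$ are positive integers with sum $N$ and $t\leq
S-\epsilon N$, then $G$ has disjoint cycles of windings
$q_1,\ldots,q_t$.
\label{tFACTOR}
\end{theorem}

A pair with $s_i<0$ may have no perfect matching, so the condition
$s_i\geq 0$ is needed.  The standard example for H\"aggkvist's
conjecture (see~\cite{EM}) shows that the other conditions are sharp up
to the terms $\epsilon N$.  Split $V_i$ into a set $Z_i$ of size $s$ and
sets $A_i$, $B_i$ of size $(N-s)/2$.  Completely join consecutive sets
in the cyclic order $A_1,\ldots,A_k,B_1,\ldots,B_k$, and join $Z_i$ to
all of $V_{i-1}\cup V_{i+1}$.  Then $s_i=s$ for all $i$.  Every cycle of
odd winding meets some $Z_i$, so there are at most $ks=S$ disjoint such
cycles.  We do not claim sharpness for every choice of unequal
surpluses, or for even windings.

Molla and Treglown~\cite{MT} recently gave a semi-degree condition for
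prescribed spanning collections of cycles in digraphs that are not
partite.  He, Nie and Yang~\cite{HNY} studied transversal factors under
the added assumption that there are no large holes.

Our plan is the one Magyar and Martin~\cite{MM} use away from their
extreme case.  Almost all vertices are covered first.  The others are
then inserted by reachability, that is, by exchanges between cycles
that differ in one vertex.  As in~\cite{EM} and~\cite{MS}, the
almost-covering comes from a fractional problem and linear programming
duality.  The new ingredient is the solution of that problem,
Theorem~\ref{tFRAC} in Section~\ref{sFRAC}.  Section~\ref{sSTRONG}
proves Theorem~\ref{tMAIN} when every surplus is linear in $N$, and
Section~\ref{sWEAK} obtains the remaining case as a corollary.
Theorem~\ref{tFACTOR} is proved in Section~\ref{sFACTOR}.

\subsection{The Regularity Lemma}

We write $a\ll b$ when $a$ is to be chosen small enough as a function
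of $b$.  The {\bf density} of disjoint nonempty sets $A$ and $B$ is
$d(A,B)=e(A,B)/(|A||B|)$.  The pair is {\bf $\epsilon$-regular} if
$|d(X,Y)-d(A,B)|<\epsilon$ for all $X\subseteq A$ and $Y\subseteq B$
with $|X|>\epsilon|A|$ and $|Y|>\epsilon|B|$.  We need the partite
degree form of Szemer\'edi's lemma~\cite{Sz} (see~\cite{KS,MS}).
\begin{lemma}[Regularity Lemma]
For all $k$ and $\epsilon'>0$ there is an $M$ with the following
property.  Let $d\in[0,1]$ and let $G$ be $k$-partite with classes of
size $N\geq M$.  Then there are integers $L$ and $\ell$, with
$1/\epsilon'\leq\ell\leq M$, and a spanning subgraph $G'$ such that:
\begin{itemize}
\item each class is partitioned into $\ell$ clusters of size $L$ and an
exceptional set of size at most $\epsilon'N$,
\item $\deg_{G'}(v)\geq\deg_G(v)-(d+\epsilon')kN$ for every vertex $v$,
\item every two clusters form an $\epsilon'$-regular pair in $G'$, of
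density $0$ or more than $d$.
\end{itemize}
\label{lREG}
\end{lemma}

The {\bf reduced graph} $G_r$ has the clusters as its vertices, and two
clusters are adjacent if their density in $G'$ is more than $d$.  The
next statement is a standard case of the embedding lemma for regular
pairs (see~\cite{KS}).
\begin{lemma}
Let $m\geq 3$ and $1/L,\epsilon'\ll d,1/m$.  Let $X_1,\ldots,X_m$ be a
closed walk in $G_r$, and mark at least $dL$ vertices of each cluster
as available.  Then $G$ has a cycle $x_1\cdots x_m$ of available
vertices with $x_j\in X_j$ for all $j$.
\label{lEMBED}
\end{lemma}

\subsection{Further Definitions}
\label{sDEFS}

By the K\"onig--Hall theorem, a bipartite graph with $N$ vertices on
each side and minimum degree at least $N/2$ has a perfect matching.

Our induction reduces the number of classes to $2$ and then to $1$, so
we direct the edges.  A {\bf system of length $k$}, where $k\geq 1$, is
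a digraph on a set $V$ with classes $V_1,\ldots,V_k$ of size $N\geq 1$
in which every arc goes from some $V_i$ to $V_{i+1}$.  Opposite arcs
may occur if $k\leq 2$, and loops may occur if $k=1$.  Here $\delta_i$
is the least of the out-degrees in $V_i$ and the in-degrees in
$V_{i+1}$, and $s_i$ and $S$ are defined as before.  The system is {\bf
admissible} if $s_i\geq 0$ for every $i$.  For $k\geq 3$, a system is
the same thing as a spanning subgraph of $C_k(N)$.  Note that deleting
$x$ vertices from each class lowers each surplus by at most $x$.

A {\bf tour of winding $q$} is a closed directed walk with $qk$ arcs.
It may repeat vertices.  Given $w:V\rightarrow\mathbb{R}$, the {\bf
weight} of a set or a walk is the sum of the weights of its vertices,
with multiplicity.  A tour of winding $q$ contributes $qk$ terms.  Let
$a_q$ be the least weight of a tour of winding $q$, with $a_q=\infty$
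if there is none, and let
\[ b=\min_{q\geq 1}\frac{a_q}{q} . \]
The minimum is attained, because every tour decomposes into directed
cycles and these are tours of winding at most $N$.

Suppose $k\geq 2$ and $F$ is a perfect matching of arcs from $V_i$ to
$V_{i+1}$.  To {\bf contract} $F$ is to replace $V_i$ and $V_{i+1}$ by
one class, with a vertex for each arc $x\rightarrow y$ of $F$.  This
vertex takes over the arcs entering $x$ and the arcs leaving $y$, and
has weight $w(x)+w(y)$.  The result is a system of length $k-1$ in
which the other pairs have the same surpluses as before.  Each of its
tours lifts to a tour of the original system with the same winding and
weight.  Disjoint cycles lift to disjoint cycles.

\subsection{An Easy Result}

If the winding is not prescribed, a light tour can be found without any
surplus.
\begin{proposition}
In an admissible system, $Nb\leq w(V)$.
\label{pEASY}
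\end{proposition}

\noindent{\bf Proof.} By K\"onig--Hall, we can choose arcs from each
$V_i$ to $V_{i+1}$ that form a bijection.  Together they partition $V$
into directed cycles whose windings sum to $N$.  A cycle of winding $q$
has weight at least $qb$. $\EOP$

\subsection{A Useful Proposition}

Proposition~\ref{pTWO} handles the situation in which all of the
surplus lies in one pair.  An arc $y\rightarrow x$ is {\bf reversible}
if $x\rightarrow y$ is also an arc.
\begin{proposition}
An admissible system of length $2$ has a perfect matching of arcs from
$V_2$ to $V_1$ in which at least $s_1$ arcs are reversible.
\label{pTWO}
\end{proposition}

\noindent{\bf Proof.} For $x\in V_1$ and $y\in V_2$, let $c(x,y)=0$ if
$x\rightarrow y$ is an arc and $c(x,y)=1$ otherwise.  Each row and each
column of $c$ has sum at most $D:=N-\delta_1$.  Since $s_2\geq 0$, there
is a perfect matching of arcs from $V_2$ to $V_1$.  Let $\tau$ be the
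least total cost $c$ of such a matching.  As $2D=N-s_1$, it suffices to
show that $\tau\leq 2D$.

By duality for the assignment problem, there are real functions
$\alpha$ on $V_1$ and $\beta$ on $V_2$ such that
$\alpha(x)+\beta(y)\leq c(x,y)$ for every arc $y\rightarrow x$, and
\[ \tau=\sum_{x\in V_1}\alpha(x)+\sum_{y\in V_2}\beta(y) . \]
Let $x_0$ maximize $\alpha$, let $y_0$ maximize $\beta$, and put
$m=\alpha(x_0)+\beta(y_0)$.  Then $mN\geq\tau\geq 0$.

The difference $\beta(y_0)-\beta(y)$ is never negative.  If $y$ is an
in-neighbor of $x_0$, it is at least $m-c(x_0,y)$, and there are at
least $N/2$ such vertices $y$.  Therefore,
\[ \sum_{y\in V_2}\left(\beta(y_0)-\beta(y)\right)\geq mN/2-D . \]
The out-neighbors of $y_0$ give the same bound for
$\sum_x(\alpha(x_0)-\alpha(x))$.  Adding the two bounds yields
$mN-\tau\geq mN-2D$. $\EOP$

\section{The Fractional Theorem}
\label{sFRAC}
\subsection{Statement of the Theorem}

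Theorem~\ref{tFRAC} holds for every $N$ and has no error term.  It will
be applied to the reduced graph.

\begin{theorem}
Let $G$ be an admissible system of length $k\geq 2$.  Let
$q_1,\ldots,q_t$ be positive integers with $t\leq S$ and $\sum_j q_j\leq
N$.  Then there are random tours $W_1,\ldots,W_t$, of windings
$q_1,\ldots,q_t$, such that the expected total number of visits to each
vertex is at most $1$.
\label{tFRAC}
\end{theorem}

\subsection{Proof of the Theorem}

The theorem follows from its dual form, Lemma~\ref{lWEIGHT}.  The term
involving $b$ is not needed in the application, but it is what allows
an induction.
\begin{lemma}[Weight Lemma]
Let $G$ be an admissible system of length $k\geq 1$ and let
$w:V\rightarrow\mathbb{R}$.  Let $q_1,\ldots,q_t$ be positive integers
with $0\leq t\leq S$ and $\sum_j q_j\leq N$.  If $k=1$, suppose also that
every $q_j$ is at least $2$.  Then
\begin{equation}
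   \sum_{j=1}^t a_{q_j}+\Bigl(N-\sum_{j=1}^t q_j\Bigr)b\leq w(V) .
\label{eWEIGHT}
\end{equation}
\label{lWEIGHT}
\end{lemma}

Each choice of tours $W_1,\ldots,W_t$ of the given windings defines a
vector in $\mathbb{R}^V$ that counts the visits to each vertex.  Let $P$
be the finite set of these vectors.  It is nonempty, because
Lemma~\ref{lWEIGHT} with $w=0$ shows that each $a_{q_j}$ is finite.

Suppose that the convex hull of $P$ misses the set $K$ of vectors whose
coordinates are all at most $1$.  Then a hyperplane strictly separates
the two, so there is a $w\in\mathbb{R}^V$ with $w\cdot p>\sup_{y\in
K}w\cdot y$ for all $p\in P$.  The supremum is finite, so $w\geq 0$ and
the supremum equals $w(V)$.  Hence $\sum_j a_{q_j}>w(V)$ and $b\geq 0$,
which contradicts~(\ref{eWEIGHT}).  So some convex combination of $P$
lies in $K$, and its coefficients give the distribution of the tours.
$\EOP$

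\subsection{Proof of the Weight Lemma (Lemma~\ref{lWEIGHT})}

We use induction on the number of vertices.  If $t=0$, then
(\ref{eWEIGHT}) is Proposition~\ref{pEASY}, so assume that $t\geq 1$.

In each case below we form a smaller system $G'$ by deleting vertices
or contracting a matching.  Tours of $G'$ lift to $G$, so the numbers
$a_q$ and $b$ of $G'$ are at least those of $G$.  Their coefficients
in~(\ref{eWEIGHT}) are nonnegative.  Thus the inequality for $G'$
remains true when it is written with the $a_q$ and $b$ of $G$, and we
always use it in this form.  If no vertices remain, then the list of
windings passed to $G'$ will be empty and the inequality reads $0\leq
0$.

\medskip
\noindent{\bf Case 1: $s_i\geq 1$ for every $i$.}  Let $z_i$ be a vertex
of largest weight in $V_i$ and let $Z=\{z_1,\ldots,z_k\}$.
Proposition~\ref{pCLOSE} shows that $Z$ pays for $k$ of the tours.
\begin{proposition}
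If $s_i\geq 1$ for every $i$ and $qk\geq 2$, then
\[ 0\leq a_q-qb\leq\frac{w(Z)-b}{k} . \]
\label{pCLOSE}
\end{proposition}

Let $u=\min\{k,t\}$.  By Proposition~\ref{pCLOSE},
\[ \sum_{j\leq u}\left(a_{q_j}-q_jb\right)+b\leq w(Z) . \]
Let $G'=G-Z$.  Each surplus has dropped by at most $1$, so $G'$ is
admissible and its total surplus is at least $S-k\geq\max\{t-k,0\}=t-u$.
Also $\sum_{j>u}q_j\leq N-1$, because $u\geq 1$.  By induction,
\[ \sum_{j>u}a_{q_j}+\Bigl(N-1-\sum_{j>u}q_j\Bigr)b\leq w(V)-w(Z) . \]
The sum of the last two inequalities is~(\ref{eWEIGHT}).

\medskip
\noindent{\bf Case 2: $k\geq 3$ and $s_i=0$ for some $i$.}  By
K\"onig--Hall, there is a perfect matching from $V_i$ to $V_{i+1}$.
Contract it.  The new system is admissible, has length at least $2$,
and has the same $N$, $S$ and total weight.  So (\ref{eWEIGHT}) holds by
induction.

\medskip
\noindent{\bf Case 3: $k=2$ and $s_i=0$ for some $i$.}  We may assume
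that $s_2=0$, so that $t\leq s_1$.  Order the windings so that
$q_1=\cdots=q_r=1$ and $q_j\geq 2$ for $j>r$.  Let $F$ be the matching
given by Proposition~\ref{pTWO}.  Choose $r$ reversible arcs of $F$ and
let $T$ be the set of their ends.  Each of these arcs forms a tour of
winding $1$ with its reverse, so $ra_1\leq w(T)$.

Delete $T$ and contract the rest of $F$.  This gives a system of length
$1$ on $N-r$ vertices, whose surplus is at least $s_1-r\geq t-r\geq 0$.
By induction,
\[ \sum_{j>r}a_{q_j}+\Bigl(N-r-\sum_{j>r}q_j\Bigr)b\leq w(V)-w(T) . \]
Adding $ra_1\leq w(T)$ gives~(\ref{eWEIGHT}).

\medskip
If $k=1$, then $s_1=S\geq t\geq 1$ and we are in Case 1.  So the cases
are exhaustive. $\EOP$

\subsection{Proof of Proposition~\ref{pCLOSE}}

The lower bound holds by the definition of $b$.  For the upper bound,
take a tour $v_1,\ldots,v_{pk}$ of some winding $p$ and of weight $pb$,
labeled so that $v_j\in V_j$.  Extend the sequence periodically.

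For $1\leq j\leq pk$, let $P_j$ be the walk $v_{j+1},\ldots,v_{j+qk-1}$.
It has at least one vertex, since $qk\geq 2$.  It begins in $V_{j+1}$
and ends in $V_{j-1}$.  The number of vertices in $V_j$ that are
out-neighbors of its last vertex and in-neighbors of its first vertex
is at least
\[ \delta_{j-1}+\delta_j-N=\frac{s_{j-1}+s_j}{2}\geq 1 . \]
Any one of them closes $P_j$ to a tour of winding $q$.  Hence $a_q\leq
w(P_j)+w(z_j)$, where the index of $z_j$ is taken modulo $k$.

Each of the $pk$ positions of the original tour occurs exactly $qk-1$
times in the walks $P_1,\ldots,P_{pk}$.  Summing over $j$ gives
\[ pk\,a_q\leq(qk-1)pb+p\,w(Z) , \]
and we divide by $pk$. $\EOP$

\section{The Transversal Theorem}
\label{sSTRONG}
\subsection{Statement of the Theorem}

Theorem~\ref{tSTRONG} is the case of Theorem~\ref{tMAIN} in which no
surplus is small.

\begin{theorem}
Given $k\geq 3$ and $\eta>0$, let $G$ be a spanning subgraph of $C_k(N)$
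with $s_i\geq\eta N$ for every $i$ and $S\geq(1+\eta)N$.  If $N$ is large
enough, then $G$ has $N$ disjoint transversal cycles.
\label{tSTRONG}
\end{theorem}

\subsection{Proof of the Theorem}

Let $\gamma=(\eta/2)^{k-1}$ and choose constants with
\[ 1/N\ll\alpha\ll\gamma,1/k . \]
A {\bf link} for two vertices $x,y\in V_i$, possibly equal, is a path
through the other $k-1$ classes that forms a transversal cycle with $x$
and also with $y$.  A link allows either vertex to take the place of
the other.
\begin{lemma}[Reachability Lemma]
Under the hypotheses of Theorem~\ref{tSTRONG}, any two vertices of the
same class have at least $\gamma N^{k-1}$ links.
\label{lREACH}
\end{lemma}

We set aside cycles for these exchanges in advance.  This is the
absorbing method of R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS}, in
the form given by Lo and Markstr\"om~\cite{LM}.

An {\bf array} is a $k\times k$ matrix $(y_{ij})$ with $y_{ij}\in V_j$.
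It is {\bf proper} if its entries are distinct and each row is a
transversal cycle.  Let ${\bf x}=(x_1,\ldots,x_k)$ with $x_i\in V_i$.  A
proper array {\bf absorbs} ${\bf x}$ if its diagonal is a transversal
cycle and, for each $i$, the rest of row $i$ is a link for $y_{ii}$ and
$x_i$.  If ${\bf x}$ is disjoint from such an array, then their vertices
split into $k+1$ transversal cycles.  These are the diagonal and the
rows with each $y_{ii}$ replaced by $x_i$.

Fix ${\bf x}$.  By Lemma~\ref{lREACH}, there are at least $\gamma N^k$
choices for the diagonal and then at least $\gamma N^{k-1}$ for the rest
of each row.  Only $O(N^{k^2-1})$ arrays repeat an entry.  So a
uniformly random array absorbs ${\bf x}$ with probability at least
$\gamma^{k+1}-o(1)$.

Choose $\lfloor\alpha N\rfloor$ such arrays independently.  By
Chernoff's inequality, with probability $1-o(1)$ each of the $N^k$
tuples ${\bf x}$ is absorbed by at least $\gamma^{k+1}\alpha N/2$ of them.
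Two random arrays share a vertex with probability at most $k^3/N$.  By
Markov's inequality, with probability at least $1/2$ there are at most
$k^3\alpha^2N$ intersecting pairs.  Fix an outcome with both properties,
and discard every array that is not proper or that meets another one.
Each ${\bf x}$ is still absorbed by at least
\[ \gamma^{k+1}\alpha N/2-2k^3\alpha^2N\geq\alpha^2N \]
arrays.

Delete the vertices of the remaining arrays from $G$.  Each class loses
the same number of vertices, at most $k\alpha N$.  In the graph that is
left, every surplus is at least $\eta N/2$ and the total surplus is at
least $(1+\eta/2)N$.  We cover most of it with Lemma~\ref{lALMOST},
which is stated for general windings so that it can be used again in
Section~\ref{sFACTOR}.
\begin{lemma}[Almost-covering Lemma]
Let $k\geq 3$ and $1/N\ll\epsilon,\mu,1/Q,1/k$.  Let $G$ be a spanning
subgraph of $C_k(N)$ with $s_i\geq\epsilon N$ for every $i$.  Let
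$q_1,\ldots,q_t\in\{1,\ldots,Q\}$, with $\sum_jq_j\leq N$ and $t\leq
S-\epsilon N$.  Then $G$ has disjoint cycles whose windings are all but
at most $\mu N$ of the entries of this list.
\label{lALMOST}
\end{lemma}

Apply the lemma with $\epsilon=\eta/2$, $\mu=\alpha^2$ and $Q=1$, taking
$t$ to be the size of the remaining classes.  The vertices that it
leaves uncovered can be grouped into at most $\alpha^2N$ tuples ${\bf
x}$.  Greedily assign to each tuple a different array that absorbs it.
Cover each tuple together with its array, and cover each unassigned
array by its rows.  Every vertex of $G$ is now covered exactly once.
$\EOP$

\subsection{Proof of the Almost-covering Lemma (Lemma~\ref{lALMOST})}

Choose constants
\[ 1/N\ll\epsilon'\ll d\ll\epsilon,\mu,1/Q,1/k \]
and apply Lemma~\ref{lREG}.  The reduced graph $G_r$ is a spanning
subgraph of $C_k(\ell)$.  In $G'$, a vertex of $V_i$ has at least
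$\delta_i-2kdN$ neighbors in the clusters of $V_{i+1}$, and the same
holds with the two classes interchanged.  Since $L\leq N/\ell$, the
$i$th pair of $G_r$ has minimum degree at least $(\delta_i/N-2kd)\ell$.
Its surplus is therefore at least $(s_i/N-4kd)\ell$.  So $G_r$ is
admissible, and its total surplus is at least $(S/N-\epsilon)\ell\geq
t\ell/N$.

Let $t_q$ be the number of entries of the list that equal $q$, and let
$x_q=\lfloor t_q\ell/N\rfloor$.  Then $\sum_q x_q\leq t\ell/N$ and $\sum_q
qx_q\leq\ell$.  Apply Theorem~\ref{tFRAC} to $G_r$ and the list that has
$x_q$ entries equal to $q$, for each $q$.  For a tour $W$ of $G_r$, let
$f(W)$ be the expected number of the random tours that equal $W$.  The
values of $f$ on the tours of winding $q$ sum to $x_q$.

For each $W$, choose $\lfloor(1-d)f(W)L\rfloor$ cycles of $G$ that follow
$W$, one at a time, so that all chosen cycles are disjoint.  By
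Theorem~\ref{tFRAC}, they need at most $(1-d)L$ vertices of any cluster
in total.  Hence at least $dL$ vertices of each cluster are always
available, and Lemma~\ref{lEMBED} supplies the next cycle.

The number of tours of $G_r$ with winding at most $Q$ is bounded by a
constant $C$ that does not depend on $N$.  Also,
$(1-\epsilon')N/\ell\leq L\leq N/\ell\leq\epsilon'N$.  So the number of
chosen cycles of winding $q$ is at most $t_q$ and at least
\[ (1-d)x_qL-C\geq(1-d)(1-\epsilon')(t_q-N/\ell)-C\geq t_q-2dN . \]
At most $2dQN\leq\mu N$ entries are missed. $\EOP$

\subsection{Proof of the Reachability Lemma (Lemma~\ref{lREACH})}

We may assume that the two vertices lie in $V_k$.  Let $X$ and $Y$ be
their common neighborhoods in $V_1$ and $V_{k-1}$, respectively.  Then
$|X|\geq s_k$ and $|Y|\geq s_{k-1}$.  A link is a path $v_1\cdots
v_{k-1}$ with $v_i\in V_i$, $v_1\in X$ and $v_{k-1}\in Y$.

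Suppose $k\geq 4$.  Choose $v_1\in X$ and $v_{k-1}\in Y$.  Extend $v_1$ to
a path $v_1\cdots v_{k-3}$, and let $v_{k-2}$ be a common neighbor of
$v_{k-3}$ and $v_{k-1}$ in $V_{k-2}$.  There are at least
$(s_{k-3}+s_{k-2})/2$ such common neighbors, so each of the $k-1$
vertices can be chosen in at least $\eta N$ ways.

Suppose $k=3$.  By symmetry, assume $s_3\geq s_2$.  The number of
neighbors that a vertex of $Y$ has in $X$ is at least
\[ |X|-(N-\delta_1)\geq s_3-\frac{N-s_1}{2}\geq\frac{S-N}{2}
   \geq\frac{\eta N}{2} . \]
Since $|Y|\geq\eta N$, there are at least $\gamma N^2$ links. $\EOP$

\section{Some Surplus is Small}
\label{sWEAK}

We now deduce Theorem~\ref{tMAIN}.  Let $\eta=\epsilon/(2k)$.  Call the
$i$th pair {\bf weak} if $s_i<\eta N$ and {\bf strong} otherwise.  The
surpluses of the strong pairs sum to at least
$(1+\epsilon/2)N\geq(1+\eta)N$.  No surplus exceeds $N$, so the number
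$m$ of strong pairs is at least $2$.

Each weak pair has a perfect matching, by K\"onig--Hall.  Contract these
matchings one after another.  The result is a system of length $m$ with
the surpluses of the strong pairs, and it suffices to find $N$ disjoint
directed cycles of winding $1$ in it.

If $m\geq 3$, they are given by Theorem~\ref{tSTRONG}.  If $m=2$, let $s$
and $s'$ be the two surpluses.  The pairs of vertices that are joined
in both directions form a bipartite graph of minimum degree at least
$(s+s')/2\geq N/2$.  A perfect matching of this graph gives the cycles.
$\EOP$

\section{Cycles of Any Winding}
\label{sFACTOR}
\subsection{Proof of Theorem~\ref{tFACTOR}}

Choose constants
\[ 1/N\ll\mu\ll\theta\ll 1/Q\ll\beta\ll\epsilon,1/k . \]
We will reserve a small random set, cover most of the other vertices by
Lemma~\ref{lALMOST}, and finish by applying Theorem~\ref{tMAIN} with a
possibly larger number of classes.

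A nonempty set $X\subseteq V_i$ is {\bf $\xi$-typical} if every vertex of
$V_{i-1}$ has at least $(\delta_{i-1}/N-\xi)|X|$ neighbors in $X$ and
every vertex of $V_{i+1}$ has at least $(\delta_i/N-\xi)|X|$.  The class
$V_i$ itself is $0$-typical.  We use four facts.
\begin{enumerate}
\item[(a)] Two $\xi$-typical sets of size $n$ in $V_i$ and $V_{i+1}$ form
a pair with surplus at least $(s_i/N-2\xi)n$.
\item[(b)] If $X$ is $\xi$-typical and $X'\subseteq V_i$ satisfies
$|X\triangle X'|\leq\xi'|X|$, where $\xi'<1$, then $X'$ is
$(\xi+\xi')$-typical.
\item[(c)] A uniformly random subset of size $\Omega(N)$ of a
$\xi$-typical set is $(\xi+\beta)$-typical with probability $1-o(1)$.
\item[(d)] Let $R_i\subseteq V_i$, $i=1,\ldots,k$, be
$(\epsilon/4)$-typical.  Within these sets we can greedily embed
disjoint cycles of any given windings.  We can also join any given
vertex of $V_k$ to any given vertex of $V_1$ by a path whose interior
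runs through $R_1,\ldots,R_k$ a given positive number of times.  This
works as long as fewer than $\epsilon|R_i|/2$ vertices of each $R_i$ are
used or forbidden in total.
\end{enumerate}
Facts (a) and (b) are immediate from the definition, and (c) follows
from Chernoff's inequality for the hypergeometric distribution.  For
(d), a vertex in a class next to $V_i$ has at least
$(1/2+\epsilon/4)|R_i|$ neighbors in $R_i$.  Two such vertices have at
least $\epsilon|R_i|/2$ common neighbors there.  So a path can always be
extended, and its last vertex can be chosen as a common neighbor.

Call one of the required cycles {\bf long} if its winding exceeds $Q^2$
and {\bf short} otherwise.  Either the long cycles have total winding at
most $2\beta N$ (Section~\ref{sFEW}) or they do not
(Section~\ref{sMANY}).

\subsection{The Long Cycles Have Total Winding at Most $2\beta N$}
\label{sFEW}

Call a short cycle {\bf rare} if fewer than $\theta N$ of the required
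cycles have its winding.  The rare cycles have total winding at most
$\theta Q^4N\leq\beta N$.  Embed the long cycles and the rare cycles by
(d).  This uses at most $3\beta N$ vertices of each class, and the rest
of each class is $3\beta$-typical.

Let $q\leq Q^2$ be the largest winding among the other cycles.  Then
$qt\geq(1-3\beta)N$, and so
\begin{equation}
   qS/N\geq 1-3\beta+q\epsilon .
\label{eQS}
\end{equation}
Reserve $n=\lfloor\theta N\rfloor$ of the cycles of winding $q$.  By (c),
we can choose $4\beta$-typical sets $R_i\subseteq V_i$ that consist of
$qn$ unused vertices each.

The unused vertices outside the $R_i$ induce a graph whose surpluses
are at least $s_i-4\beta N$.  Its class size is the total winding of the
cycles that are neither embedded nor reserved.  Lemma~\ref{lALMOST},
with $\epsilon/2$ and $Q^2$ in place of $\epsilon$ and $Q$, embeds all but
at most $\mu N$ of these cycles in it.  Embed the missing ones in the
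$R_i$ by (d).

Let $U_i$ be the set of vertices of $V_i$ that are still unused.  Then
$|U_i|=qn$ and $|U_i\triangle R_i|\leq 2\mu Q^2N$, so $U_i$ is
$5\beta$-typical.  By (c), each $U_i$ can be split into $q$ layers of
size $n$ that are $6\beta$-typical.  Put the $qk$ layers in a cyclic
order that runs through $V_1,\ldots,V_k$ exactly $q$ times.  The edges
between consecutive layers form a spanning subgraph of $C_{qk}(n)$.  By
(a) and~(\ref{eQS}), its surpluses are positive and their sum is at
least
\[ q(S/N-12k\beta)n\geq(1+\epsilon/2)n . \]
Theorem~\ref{tMAIN} covers it with $n$ disjoint transversal cycles.  In
$G$, these are the reserved cycles of winding $q$.

\subsection{The Long Cycles Have Total Winding More Than $2\beta N$}
\label{sMANY}

A path has {\bf $r$ rounds} if it has $rk$ vertices and runs through
$V_1,\ldots,V_k$, in this order, $r$ times.  Divide each long cycle, of
winding $q$ say, into $p=\lfloor q/(Q+1)\rfloor$ {\bf segments} of $Q$
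rounds that alternate with $p$ {\bf connectors} of at least one round.
Its connectors have $q-pQ\leq q/(Q+1)+Q\leq 2q/Q$ rounds together.
Over all long cycles, the connectors have at most $2N/Q$ rounds, and the
number of segments is between $\beta N/Q$ and $N/Q$.

Reserve $n=\lfloor\beta N/Q\rfloor$ segments.  By (c), there are
$\beta$-typical sets $R_i\subseteq V_i$ of size $Qn$ and $\beta$-typical
sets $X\subseteq R_1$ and $Y\subseteq R_k$ of size $n$.  Give each
reserved segment its own first vertex in $X$ and its own last vertex in
$Y$.

List the short cycles, together with one cycle of winding $Q$ for each
segment that is not reserved.  The list has at most $t+N/Q$ entries and
total winding at most $N-Qn$.  Outside the $R_i$, the surpluses are at
least $s_i-\beta N$.  So Lemma~\ref{lALMOST}, with $\epsilon/2$ and $Q^2$
in place of $\epsilon$ and $Q$, embeds all but at most $\mu N$ of the
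entries there.  Embed the missing ones in the sets $R_i\setminus(X\cup
Y)$ by (d).  Turn each cycle that stands for a segment into a path of
$Q$ rounds by deleting an edge between $V_k$ and $V_1$.

The ends of all segments are now fixed.  Embed the connectors between
these ends by (d), again in the sets $R_i\setminus(X\cup Y)$.  The two
greedy steps use at most $\mu Q^2N+2N/Q\leq 3N/Q$ vertices of each $R_i$.
Since $3N/Q+n<\epsilon Qn/2$, fact (d) does apply.

Let $U_i$ be the set of unused vertices in $V_i\setminus(X\cup Y)$.  Only
the interiors of the reserved segments remain to be embedded.  Thus
$|U_1|=|U_k|=(Q-1)n$, and $|U_i|=Qn$ for the other $i$.  We have
$|U_i\triangle R_i|\leq 7N/Q\leq\beta|R_i|$, so $U_i$ is $2\beta$-typical.
By (c), it can be split into $3\beta$-typical layers of size $n$.

Counting $X$ and $Y$, there are $Qk$ layers.  Order them so that they
run through $V_1,\ldots,V_k$ exactly $Q$ times, with $X$ first and $Y$
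last.  Keep only the edges between consecutive layers, and identify the
two ends of each reserved segment.  The result is a spanning subgraph
of $C_{Qk-1}(n)$.  By (a), each of its surpluses is at least $\epsilon
n/2$, so their sum is at least $2n$.  Theorem~\ref{tMAIN} covers it with
$n$ disjoint transversal cycles.  In $G$, these are disjoint paths of
$Q$ rounds with the prescribed ends, and they complete the long cycles.
This proves Theorem~\ref{tFACTOR}. $\EOP$

\section{An Open Problem}

In El-Zahar's conjecture, only the odd cycles raise the required degree
above $n/2$.  Likewise, the example in Section~\ref{sINTRO} obstructs
only the cycles of odd winding.  It would be interesting to know whether
the cycles of even winding can be left out of the count $t$ in
Theorem~\ref{tFACTOR}.  The first step is Question~\ref{qEVEN}.
\begin{question}
Does every admissible system of length $k\geq 3$ satisfy $Na_2\leq
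2w(V)$ for all $w:V\rightarrow\mathbb{R}$?
\label{qEVEN}
\end{question}

A positive answer would give Proposition~\ref{pEASY} with $a_2/2$ in
place of $b$.  Repeating a tour of winding $2$ shows that $a_q\leq
qa_2/2$ for even $q$, so cycles of even winding would need no surplus in
the fractional problem.

\end{document}
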